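\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\kb}{\overline{k}}

\title[Irreducibility of generalized Vandermonde determinants]
{Vertex deletion and irreducibility of generalized Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of D'Andrea and Tabera that
determines, in every characteristic, which generalized Vandermonde
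determinants are absolutely irreducible. The proof is an induction on the size
of the matrix, started by Eisenstein's criterion. It also shows that an
absolutely irreducible determinant of this kind remains so when its
coefficients are replaced by arbitrary nonzero scalars.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with algebraic closure $\kb$, and let
$\Gamma=\{\gamma_1,\ldots,\gamma_N\}$ be a set of $N$ distinct points of
$\NN^n$. For $1\leq i\leq N$ take a tuple of variables
$\X_i=(X_{i1},\ldots,X_{in})$, and put
$\X_i^{\alpha}:=X_{i1}^{\alpha_1}\cdots X_{in}^{\alpha_n}$ for
$\alpha\in\ZZ^n$. The \emph{generalized Vandermonde determinant} of $\Gamma$ is
\begin{equation}\label{leibniz}
V_\Gamma:=\det\big(\X_i^{\gamma_j}\big)_{1\leq i,j\leq N}
=\sum_{\sigma\in S_N}\sgn(\sigma)\,
\X_1^{\gamma_{\sigma(1)}}\cdots\X_N^{\gamma_{\sigma(N)}}.
\end{equation}
The $N!$ monomials in this sum are distinct. (A repeated exponent would make
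the determinant zero.) Renumbering $\Gamma$ affects only the sign of
$V_\Gamma$. In the two examples below, $n=2$ and $\X_i=(x_i,y_i)$.

\begin{example}
The collinear set $\Gamma=\{(2,0),(1,1),(0,2)\}$ gives
\[V_\Gamma=(x_1y_2-x_2y_1)(x_1y_3-x_3y_1)(x_2y_3-x_3y_2).\]
\end{example}

\begin{example}
The triangle $\Gamma=\{(0,0),(m,0),(0,m)\}$, with $m\geq1$, gives
\[V_\Gamma=(x_2^m-x_1^m)(y_3^m-y_1^m)-(x_3^m-x_1^m)(y_2^m-y_1^m).\]
If the characteristic of $k$ is a prime $p$ dividing $m$, this is a $p$-th
power.
\end{example}

These determinants govern interpolation by the monomials with exponents in
$\Gamma$; see \cite{Olv}, and \cite{Bro} for recent expansion formulas. For
$n=1$, factoring $V_\Gamma$ amounts to factoring a Schur polynomial, a problem
studied in \cite{DZ,Raj}. For arbitrary $n$, D'Andrea and Tabera showed that
reducibility can only come from a monomial factor or from one of the two
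phenomena in the examples.

To state their result, write $\mathcal{L}_\Gamma\subset\RR^n$ for the affine
span of $\Gamma$, $\overline{\gamma}$ for the coordinatewise minimum of the
$\gamma_j$, and $d_\Gamma$ for the greatest common divisor of all the
coordinates of all the vectors $\gamma_j-\overline{\gamma}$.

\begin{theorem}[{\cite[Theorem 1.5]{DT}}]\label{main}
For $N\geq3$, the polynomial $V_\Gamma$ is irreducible in
$\kb[\X_1,\ldots,\X_N]$ if and only if
\begin{itemize}
\item[(i)] $\dim(\mathcal{L}_\Gamma)\geq2$,
\item[(ii)] $\overline{\gamma}=0$, and
\item[(iii)] $d_\Gamma$ is not a multiple of $\ch(k)$.
\end{itemize}
\end{theorem}

The aim of this note is to prove Theorem \ref{main} by simpler means. The proof
in \cite{DT}, the only earlier one known to us, first treats the polynomial
with support $\Gamma$ and indeterminate coefficients. Bertini's theorem shows
that its zero set is irreducible, and a resultant argument controls its
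multiplicity. The conclusion is then carried over to $V_\Gamma$ by proving that
the ratios of the cofactors of a row are algebraically independent. Later
results on systems with generic coefficients, such as \cite{Yu,Zhi}, extend the
first of these steps.

We use none of the three. Instead, we delete a suitable vertex of the convex
hull of $\Gamma$. The corresponding minor is a leading coefficient of
$V_\Gamma$, and it is irreducible by induction. So in any factorization of
$V_\Gamma$, one factor has this minor as its leading coefficient, up to a
monomial. Since $\Gamma$ is not collinear, there is a direction in which the
deletion does not reduce the width of $\Gamma$, and this leaves no room for the
other factor. The induction starts at $N=3$, where $V_\Gamma$ is a trinomial in
each $\X_i$ and Eisenstein's criterion applies.

Several ingredients come from earlier work. The use of extreme terms and Newton
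polytopes to restrict factorizations is due to Ostrowski \cite{Ost1,Ost2}; see
also \cite{Gao}. The irreducibility of non-collinear trinomials (Proposition
\ref{trinomial}) is classical, compare \cite{Ost2}, and it is pointed out in
\cite{DT} that Ostrowski's results cover the cases $n=2$, $N=3,4$. From
\cite{DT} we keep the idea of viewing $V_\Gamma$ as a polynomial in one tuple
at a time. Induction through the leading coefficients of a cofactor expansion
was used by Rajan \cite{Raj} for Schur polynomials and other characters. We do
not rely on any result of these papers.

The induction ignores the signs in \eqref{leibniz}, so it proves a stronger
statement, which covers for instance the permanent of
$\big(\X_i^{\gamma_j}\big)$.

\begin{theorem}\label{coefficients}
If conditions {\rm(i)--(iii)} hold, then the polynomial
\[\sum_{\sigma\in S_N}c_\sigma\,
\X_1^{\gamma_{\sigma(1)}}\cdots\X_N^{\gamma_{\sigma(N)}}\]
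is irreducible in $\kb[\X_1,\ldots,\X_N]$ for every choice of nonzero
$c_\sigma\in\kb$.
\end{theorem}

Section \ref{sec:tools} fixes notation and proves three short propositions.
Theorem \ref{main} is proved in Section \ref{sec:proof}, and Theorem
\ref{coefficients} in Section \ref{sec:coeff}.

\section{Widths, vertices and the irreducibility of trinomials}
\label{sec:tools}

Throughout, $p:=\ch(k)\geq0$. We work with Laurent polynomials. Recall that a
prime element of a unique factorization domain either stays prime or becomes a
unit under localization.

\begin{definition}
A \emph{weight} is a linear form $u:\RR^n\to\RR$ that is injective on $\ZZ^n$.
Let $D$ be a domain, $\Y=(Y_1,\ldots,Y_n)$, and let $0\neq f\in D[\Y^{\pm1}]$
have set of exponents $E\subset\ZZ^n$. The \emph{leading coefficient}
$\lc_u(f)\in D$ is the coefficient of $f$ at the point of $E$ where $u$ is
largest. The \emph{width} of $f$ is $\wid_u(f):=\max u(E)-\min u(E)$.
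\end{definition}

Weights are dense among linear forms, as their complement is a countable union
of hyperplanes. So finitely many strict inequalities $u(\alpha)<u(\beta)$ that
hold for some linear form also hold for some weight.

The highest term of a product is the product of the highest terms, and likewise
for the lowest. Therefore
\begin{equation}\label{product}
\lc_u(fg)=\lc_u(f)\lc_u(g),\qquad \wid_u(fg)=\wid_u(f)+\wid_u(g).
\end{equation}
Moreover, $\wid_u(f)=0$ exactly when $f$ has a single term. In particular, the
units of a Laurent polynomial ring over a field are the elements with a single
term.

Put $R_N:=\kb[\X_1^{\pm1},\ldots,\X_N^{\pm1}]$. We call a nonzero $G\in R_N$
\emph{trivial in $\X_i$} if it has a single term as a Laurent polynomial in
$\X_i$, that is, if $G=\X_i^\alpha H$ with $H$ free of $\X_i$.

\begin{proposition}\label{unit}
A divisor $G$ of $V_\Gamma$ in $R_N$ that is trivial in $N-1$ of the tuples
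$\X_1,\ldots,\X_N$ is a unit.
\end{proposition}

\begin{proof}
Let $\X_r$ be the remaining tuple. Dividing by a monomial, we may assume that
$G\in\kb[\X_r^{\pm1}]$. Then $G$ divides every coefficient of $V_\Gamma$, viewed
as a polynomial in the other tuples. A permutation is determined by $N-1$ of
its values, so by \eqref{leibniz} the nonzero coefficients have the form
$\pm\X_r^{\gamma_j}$. These are units.
\end{proof}

The next condition is the one that we carry through the induction.

\begin{definition}
The set $\Gamma$ is \emph{admissible} if it is contained neither in a line nor
in a coset of $p\ZZ^n$. (For $p=0$ the second requirement follows from the
first.)
\end{definition}

\begin{proposition}\label{vertex}
If $\Gamma$ is admissible and $N\geq4$, then the convex hull of $\Gamma$ has a
vertex $\gamma$ such that $\Gamma\setminus\{\gamma\}$ is admissible.
\end{proposition}

\begin{proof}
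For distinct $\alpha,\beta\in\Gamma$, the sets $\Gamma\setminus\{\alpha\}$ and
$\Gamma\setminus\{\beta\}$ cover $\Gamma$ and share at least two points. If each
lay in a line, or each in a coset of $p\ZZ^n$, then so would $\Gamma$. Thus each
of the two requirements is spoiled by at most one deletion. But the convex hull
of a non-collinear finite set has at least three vertices.
\end{proof}

\begin{proposition}\label{trinomial}
Let $\{\gamma_1,\gamma_2,\gamma_3\}$ be admissible, $K$ a field of
characteristic $p$, and $A_1,A_2,A_3\in K\setminus\{0\}$. Then
$f=A_1\Y^{\gamma_1}+A_2\Y^{\gamma_2}+A_3\Y^{\gamma_3}$ is irreducible in
$K[\Y^{\pm1}]$.
\end{proposition}

\begin{proof}
Renumber so that $\gamma_2-\gamma_1\notin p\ZZ^n$. Then
$\gamma_2-\gamma_1=a\delta_1$, where $\delta_1\in\ZZ^n$ is primitive, $a\geq1$
and $p\nmid a$. Extend $\delta_1$ to a basis $\delta_1,\ldots,\delta_n$ of
$\ZZ^n$. As $\gamma_3-\gamma_1$ is not a multiple of $\delta_1$, we may permute
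$\delta_2,\ldots,\delta_n$ and change a sign so that its coordinate $c$ along
$\delta_n$ is positive. With $Z_i:=\Y^{\delta_i}$ and
$S:=K[Z_1^{\pm1},\ldots,Z_{n-1}^{\pm1}]$ we have $K[\Y^{\pm1}]=S[Z_n^{\pm1}]$ and
\[\Y^{-\gamma_1}f=MZ_n^c+(A_1+A_2Z_1^a),\]
where $M$ is a unit of $S$. The binomial $A_1+A_2Z_1^a$ is coprime to $Z_1$, and
hence to its derivative $aA_2Z_1^{a-1}\neq0$. So any of its irreducible factors
in $K[Z_1]$ is a prime of $S$ that divides it exactly once. By Eisenstein's
criterion, $\Y^{-\gamma_1}f$ is irreducible in $S[Z_n]$. It is not a unit of
$S[Z_n^{\pm1}]$, so it is irreducible there too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first check that the conditions are necessary. If (i) fails, write
$\gamma_j=\gamma_0+m_j\delta$ with $\gamma_0,\delta\in\ZZ^n$, $\delta\neq0$ and
$m_j\in\NN$. The polynomial $\det(t_i^{m_j})$ is divisible by
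$(t_1-t_2)(t_1-t_3)$. Substituting $t_i=\X_i^\delta$, we see that $V_\Gamma$ is
divisible in $R_N$ by a product of two nonunits. It is then neither prime nor a
unit in $R_N$, so it is not an irreducible polynomial. If (ii) fails, a variable
is a proper factor of $V_\Gamma$. If (ii) holds and (iii) fails, then $p>0$ and
$V_\Gamma=(V_{\Gamma/p})^p$.

Conversely, assume (i)--(iii). By (ii), each coordinate vanishes at some point
of $\Gamma$, so the only coset of $p\ZZ^n$ that could contain $\Gamma$ is
$p\ZZ^n$ itself, which (iii) excludes. Together with (i), this shows that
$\Gamma$ is admissible. Also by (ii), no variable divides $V_\Gamma$, so a
polynomial factor of $V_\Gamma$ that is a unit of $R_N$ is constant. It
therefore suffices to prove the following claim.

\medskip
\noindent\textbf{Claim.} \emph{If $\Gamma$ is admissible, then $V_\Gamma$ is
irreducible in $R_N$.}
\medskip

We use induction on $N$. By \eqref{leibniz}, the set of exponents of $V_\Gamma$
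as a polynomial in any one tuple $\X_i$ is exactly $\Gamma$. In particular
$V_\Gamma$ is not a unit. Let $V_\Gamma=FG$ in $R_N$. By Proposition \ref{unit},
it is enough to show that one of $F,G$ is trivial in $N-1$ tuples.

\smallskip
\emph{The case $N=3$.} For each $i$, Proposition \ref{trinomial} shows that
$V_\Gamma$ is irreducible in $K_i[\X_i^{\pm1}]$, where $K_i$ is the field of
rational functions over $\kb$ in the other two tuples. Hence $F$ or $G$ is
trivial in $\X_i$. There are three tuples and two factors, so one factor is
trivial in two tuples.

\smallskip
\emph{The case $N\geq4$.} By Proposition \ref{vertex}, we may assume that
$\gamma_N$ is a vertex of the convex hull of $\Gamma$ and that
$\Gamma':=\Gamma\setminus\{\gamma_N\}$ is admissible. Choose a weight $w$ whose
maximum on $\Gamma$ is attained at $\gamma_N$. Taking leading coefficients in
$R_N=R_{N-1}[\X_N^{\pm1}]$ gives
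\[\lc_w(F)\lc_w(G)=\lc_w(V_\Gamma)=V_{\Gamma'}.\]
By induction $V_{\Gamma'}$ is irreducible in $R_{N-1}$. So, exchanging $F$ and
$G$ if needed,
\begin{equation}\label{lead}
\lc_w(F)=M\,V_{\Gamma'}\quad\text{for some $M\in R_{N-1}$ with a single term.}
\end{equation}

As $\Gamma$ is not collinear, there are $\alpha,\beta\in\Gamma'$ with
$\alpha-\gamma_N$ and $\beta-\gamma_N$ linearly independent. Hence there is a
weight $u$ with
\[u(\alpha)<u(\gamma_N)<u(\beta).\]
Fix $i<N$, and take exponents and widths with respect to $\X_i$. The set of
exponents of $V_{\Gamma'}$ is $\Gamma'$, so by \eqref{lead} that of $F$ contains
a translate of $\Gamma'$. Thus
\[\wid_u(F)\geq\max u(\Gamma')-\min u(\Gamma')
=\max u(\Gamma)-\min u(\Gamma)=\wid_u(V_\Gamma).\]
Now \eqref{product} forces $\wid_u(G)=0$. So $G$ is trivial in $\X_i$ for every
$i<N$. This proves the Claim and the theorem. \qed

\section{Arbitrary coefficients}\label{sec:coeff}

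Let $\mathcal{W}(\Gamma)$ be the set of polynomials over $\kb$ with exactly the
same monomials as $V_\Gamma$. It does not depend on the numbering of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{coefficients}]
The list of monomials in \eqref{leibniz} shows that every
$W\in\mathcal{W}(\Gamma)$ has the following properties.
\begin{itemize}
\item As a polynomial in any $N-1$ of the tuples, its nonzero coefficients are
single terms.
\item As a polynomial in any one tuple, its set of exponents is $\Gamma$.
\item As a polynomial in $\X_N$, its coefficient at $\gamma_N$ lies in
$\mathcal{W}(\Gamma\setminus\{\gamma_N\})$.
\end{itemize}
The first property gives Proposition \ref{unit} for $W$. Apart from that
proposition, the proof of the Claim uses only the other two properties of
$V_\Gamma$. The same induction, applied to all members of $\mathcal{W}(\Gamma)$
at once, therefore shows that $W$ is irreducible in $R_N$ whenever $\Gamma$ is
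admissible. Under (i)--(iii), $\Gamma$ is admissible and no variable divides
$W$, so $W$ is irreducible in $\kb[\X_1,\ldots,\X_N]$.
\end{proof}

\end{document}
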